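\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\done}{\ ({\it q.e.d.})\par\medskip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\title{Hamiltonian flows associated with\\ two dimensional homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a continuous area-preserving flow on a surface, we show that a continuous
function $H$ is its Hamiltonian, in the sense of Oh and M\"uller, exactly when
two conditions hold. Off the rest points the flow is locally $x\mapsto F(x,y)$,
where $F$ is an area-preserving homeomorphism with $H\circ F=y$, and almost no
level of $H$ contains a continuum of rest points. The approximating smooth
Hamiltonians can then be taken independent of time. We also determine which
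homeomorphisms and which flows of the plane have a Hamiltonian, and give it by
an explicit formula.
\end{abstract}

Take a homeomorphism $F:(x,y)\mapsto(Q,P)$ of the plane, and move the image
point by running $x$ at fixed $y$:
\begin{equation}
\phi^t(F(x,y))=F(x+t,y).
\label{flow}
\end{equation}
When $F$ is a diffeomorphism whose Jacobian $\det J$ does not depend on $x$,
Saito, Shudo, Yamamoto and Yoshida \cite{SSYY} found that this motion obeys
\begin{equation}
\frac{dQ}{dt}=\frac{\partial H}{\partial P},\qquad
\frac{dP}{dt}=-\frac{\partial H}{\partial Q},\qquad H=\int(\det J)\,dy .
\label{smooth}
\end{equation}
We shall drop differentiability altogether, admit the rest points and periodic
orbits which (\ref{flow}) excludes, and characterize all the resulting
Hamiltonian flows.

Let $M$ be a surface without boundary, with a smooth area form $\omega$, area
measure $\mu$ and complete Riemannian distance $d$. A chart is
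{\it canonical} if $\omega=dQ\wedge dP$ in it, and $X_G$ is the Hamiltonian
vector field of a smooth function $G$. A {\it flow} $\phi$ is a continuous
action of $\R$ on $M$. We write $Z$ for its set of rest points and
$U=M\setminus Z$. Rest points are not counted as periodic. A {\it continuum}
is a compact connected set with more than one point.

Following \cite{OM,Oh}, a continuous function $H$ on $M$ {\it generates}
$\phi$ if there are smooth Hamiltonians $H_k(t,z)$, each with compact support
in $z$, whose motions $\phi_k^t$ satisfy
\begin{equation}
H_k(t,z)\to H(z),\qquad \phi_k^t(z)\to\phi^t(z)
\label{gen}
\end{equation}
uniformly on compact subsets of $\R\times M$. Such a flow preserves area.

A {\it flow box} is an orientation-preserving homeomorphism $F$ from an open
rectangle onto an open subset of $M$ which satisfies (\ref{flow}). Every point
of $U$ lies in one \cite{WH}. If $\phi$ preserves area, the pull-back of $\mu$
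by $F$ is invariant under translation in $x$. It therefore equals
$dx\otimes\nu_F$, where the measure $\nu_F$ is locally finite and positive on
open intervals. It may have atoms. Our main result is the following.

\head{Proposition 1}
{\it For an area-preserving flow $\phi$ and a continuous function $H$ on $M$,
the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $H$ generates $\phi$.
\item[{\rm (b)}] {\rm (\ref{gen})} holds with Hamiltonians $H_k$ that do not
depend on time.
\item[{\rm (c)}] Both of the following hold.
\begin{itemize}
\item[{\rm (A)}] Every point of $U$ lies in a flow box $F$ which preserves
area and satisfies $H(F(x,y))=y$.
\item[{\rm (S)}] For almost every $c\in\R$, the set $Z\cap H^{-1}(c)$ contains
no continuum.
\end{itemize}
\end{itemize}
In this case every flow box satisfies
\begin{equation}
H(F(x',y'))-H(F(x,y))=\nu_F([y,y'])\qquad(y\le y').
\label{flux}
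\end{equation}
}

For a diffeomorphism $d\nu_F=(\det J)\,dy$, so (\ref{flux}) is the formula in
(\ref{smooth}). Note also that (\ref{flux}) implies (A), on taking $H$ as the
new coordinate $y$.

The proof uses four known theorems. A {\it quadrilateral} is the image of a
square under an orientation-preserving topological embedding. It inherits a
left, a right, a bottom and a top side.
\begin{itemize}
\item[(I)] Let $G(t,z)$ be a smooth, compactly supported Hamiltonian on
$\R^2$, of period one in $t$. Suppose that its minimum on the top of a smooth
quadrilateral $\Pi$ exceeds its maximum on the bottom by $\Delta>0$, both
taken over all $t$. Then some trajectory goes from the left side to the right
side in time at most $\mu(\Pi)/\Delta$ (\cite[Example 1.3]{EP}, after
\cite{BEP}). This is stated there for a rectangle in a cylinder. Our version
follows, since an area-preserving diffeomorphism of $\R^2$ makes $\Pi$ a
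rectangle, and any larger rectangle embeds in the cylinder.
\item[(II)] If a compactly supported Hamiltonian $G$ on $\R^2$ moves an open
topological disc off itself in time $\tau$, then
$\int_0^\tau(\max G-\min G)\,dt$ is at least the area of the disc \cite{Hofer}.
\item[(III)] A homeomorphism of smooth surfaces can be approximated by
diffeomorphisms, within any positive continuous error function \cite{Munkres}.
\item[(IV)] Two area forms on an open disc, whose difference has compact
support and integral zero, are related by a compactly supported diffeomorphism
\cite{Moser}.
\end{itemize}
We also use two facts of plane topology \cite{Newman}. A compact set that
separates two points has a component that separates them. A compact subset of
a quadrilateral that separates top from bottom contains a continuum meeting
the left and right sides.

Clearly (b) implies (a). We first show that (a) implies (c).

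\head{Lemma 1}
{\it Let $H$ generate $\phi$, and let $\Pi$ be a quadrilateral in a canonical
chart $V$, with left side $L$. Suppose that the minimum of $H$ on the top
exceeds its maximum on the bottom by $\Delta$. If $\phi^t(L)$ stays in $V$ and
misses the right side for $0\le t\le\tau$, then $\Delta\le\mu(\Pi)/\tau$. The
same holds with top and bottom interchanged and $-\tau\le t\le0$.}

\medskip
Suppose $\Delta\tau>\mu(\Pi)$. This inequality and the hypothesis on $L$
survive a uniformly small change of $\Pi$, so we may assume that $\Pi$ is
smooth.

On $[1-\delta_k,1]$ interpolate convexly from $H_k(t,\cdot)$ to
$H_k(t-1,\cdot)$, so that $H_k$ extends smoothly from $[0,1]$ with period one.
If $\delta_k\to0$ fast enough, the evolution from time $s$ to time $s+t$ still
tends to $\phi^t$, locally uniformly in $(t,z)$ and uniformly in $s$. Now
multiply $H_k$ by a fixed cutoff function, supported in $V$ and equal to one
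near $\Pi\cup\phi^{[0,\tau]}(L)$. For large $k$ no trajectory of the result
goes from $L$ to the right side within time $\tau$. This contradicts (I). The
last assertion follows because $-H$ generates $\phi^{-t}$.\done

We can now prove (\ref{flux}). Write $\nu=\nu_F$, and work in a part of the
box that lies in a canonical chart.

Let $y$ not be an atom of $\nu$. The area of $F([x_0,x_1]\times[y,y+\eta])$
tends to zero with $\eta$, while for a fixed short time no orbit joins its two
horizontal sides. Lemma 1, with the sides relabelled, gives
$H(F(x_0,y))=H(F(x_1,y))$. Such $y$ are dense, so $H(F(x,y))=g(y)$ with $g$
continuous.

Next apply Lemma 1 to $\Pi=F([x_0,x_0+a]\times[y_0,y_1])$. Using negative
times, with $\tau$ fixed and $a\to0$, we find that $g$ is nondecreasing. Using
positive times, with $\tau\uparrow a$, we find
$g(y_1)-g(y_0)\le\nu([y_0,y_1])$.

Finally, for $\tau$ slightly larger than $a$, the map $\phi^\tau$ moves $\Pi$
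off itself, and so does $\phi_k^\tau$ for large $k$. Cut off $H_k-g(y_0)$
outside a small neighbourhood of $\phi^{[0,\tau]}(\Pi)$ and apply (II). In the
limit $\tau\,(g(y_1)-g(y_0))\ge a\,\nu((y_0,y_1))$. Thus, for short intervals,
\[
\nu((y_0,y_1))\le g(y_1)-g(y_0)\le\nu([y_0,y_1]).
\]
Since $g$ is continuous, $\nu$ has no atoms, and (\ref{flux}) follows by
addition. This proves (A).

For (S) we set up a test which will be used twice. Let $\Omega$ be a closed
coordinate rectangle in a canonical chart $V$. A {\it barrier} is a continuum
in $\Omega\cap Z$ on which $H$ is constant, and which meets the left and right
sides of $\Omega$ but not the other two. We mark one of its points on the left
side. Given $\tau>0$, choose $\delta>0$ with this property: a point of the
left side within $\delta$ of a rest point on that side stays in $V$, and
misses the right side, for $|t|\le\tau$. A {\it $\tau$-system} is a finite
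family of pairs of barriers $(C_j,C_j')$, all with distinct values of $H$,
such that the segments $L_j$ between their marked points are disjoint and
shorter than $\delta$.

The barriers of a system are disjoint. Arbitrarily near them we can therefore
draw disjoint simple arcs, running from the marked points through the interior
of $\Omega$ to the right side. The two arcs of the $j$th pair cut out a
quadrilateral $\Pi_j$ with left side $L_j$. The $\Pi_j$ are disjoint because
the $L_j$ are.

\head{Lemma 2}
{\it Suppose that for each $\Omega$ there is a constant $m$ such that, for
every $\tau$, all $\tau$-systems satisfy
\begin{equation}
\sum_j|H(C_j)-H(C_j')|\le m/\tau .
\label{test}
\end{equation}
Then {\rm (S)} holds.}

\medskip
Let $S$ be the set of values of $H$ on barriers in $\Omega$, and choose one
marked barrier for each value. Partition the left side into finitely many
intervals shorter than $\delta$. The positions of the marked points then
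partition $S$ into sets $S_j$. Choosing two values from each $S_j$ that has
two gives a $\tau$-system. Hence $\sum_j\diam S_j\le m/\tau$, and $S$ is null.

Every continuum has arbitrarily small subcontinua. A small one has a
coordinate projection containing an interval with rational ends, and so has a
subcontinuum crossing the corresponding strip. Thus countably many rectangles
$\Omega$ suffice for every continuum in any $Z\cap H^{-1}(c)$ to contain a
barrier.\done

If $H$ generates $\phi$, apply Lemma 1 to each $\Pi_j$ and let the arcs
approach the barriers. This gives (\ref{test}) with $m=\mu(\Omega)$. Hence (a)
implies (c).

It remains to show that (c) implies (b). We need two more lemmas.

\head{Lemma 3}
{\it Under {\rm (A)} and {\rm (S)} there is a null set $E\subset\R$ such that,
for $c\notin E$, every continuum in $H^{-1}(c)$ is a periodic orbit or an arc
of an orbit in $U$.}

\medskip
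By (A), $H$ is constant on orbits, and a level meets a box of type (A) in at
most one horizontal segment. So each orbit in $U$ is open in its level, and a
nonperiodic orbit passes through such a box at most once.

Let $N$ be the set of nonperiodic points of $U$ with a relatively compact
forward or backward orbit. Take a box of length less than $\ell$ and a compact
set $K$. Let $B$ consist of the nonperiodic points of the box whose forward
orbit lies in $K$. The sets $\phi^{n\ell}(B)$, $n\ge0$, are disjoint and lie
in $K$, so $\mu(B)=0$. The same applies backwards, whence $\mu(N)=0$. As $N$
is invariant, Fubini's theorem in each box shows that $H(N)$ is null. Let $E$
be the union of $H(N)$ and the exceptional set of (S).

For $c\notin E$, a continuum $C\subset H^{-1}(c)$ has a point $z\in U$. If the
orbit of $z$ is periodic, it is open and closed in the level, and contains
$C$. Otherwise, since $z\notin N$, there are $s<0<t$ with
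$\phi^sz,\phi^tz\notin C$. Then $C\cap\phi^{[s,t]}(z)$ is open and closed in
$C$, and equals $C$.\done

\head{Lemma 4}
{\it Assume {\rm (A)} and let $0<\varepsilon<1/2$. There is a homeomorphism
$\Psi$ of $M$, which fixes $Z$ pointwise and moves points by less than
$\varepsilon$, such that $G=H\circ\Psi^{-1}$ is smooth without critical points
on $U$. Moreover $\Psi$ maps each orbit segment in $U$ of duration $t$ onto a
trajectory of $X_G$, with the same direction, whose duration $t'$ satisfies
\begin{equation}
|t'-t|\le\varepsilon(1+t).
\label{time}
\end{equation}
}

{\it Step 1: a smooth structure in which $H$ is smooth.}
Call a chart $(s,H)$ {\it adapted} if $s$ is continuous and strictly
increasing along orbits. Cover $U$ by the interiors of closed rectangles
$R_1,R_2,\dots$ in boxes of type (A). Suppose that a smooth atlas of adapted
charts has been built on an open set $W$ containing
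$C=R_1\cup\dots\cup R_{n-1}$. Call a function {\it good} at a point of $W$ if,
near that point, it is smooth for this atlas and has positive derivative along
the oriented orbits.

Let $R$ be a closed rectangle in the box of $R_n$, with $R_n$ in its interior.
On a given level $y$, cover the points of $C\cap R$ by the interiors of
finitely many disjoint closed horizontal segments of the box that lie in $W$.
Choose a good function near each segment. Add constants so that the values
increase from each segment to the next. On nearby levels the same
$x$-intervals still cover $C\cap R$, and the values still increase.
Interpolate affinely in $x$ across the gaps, with slope one beyond the
outermost segments; if there are no segments, take the function $x$. On an
open horizontal strip we obtain a function which is continuous, strictly
increasing in $x$, and good at the points of $C\cap R$.

Glue finitely many such functions by a smooth partition of unity in $y=H$. The
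result $s$, defined near $R$, has the same three properties. The points of $R$
where $s$ is not good form a compact set disjoint from $C$. Remove this set
from $W$, and add the chart $(s,H)$ on the interior of $R$. By induction we
obtain a smooth atlas of adapted charts on $U$. Call this smooth surface $U'$.

{\it Step 2: a smooth area form on $U'$.}
Let $D_j$ be the open stars of the vertices in the barycentric subdivision of
a triangulation of $U$. They fall into three families, each consisting of
disjoint discs. Take the triangulation so fine that
$\diam D_j<\min(\varepsilon/4,d(D_j,Z))$, and that $\overline{D_j}$ lies in a
box $V_j$ of type (A) contained in an adapted chart $(s,y)$ of $U'$. Let
$\ell_j$ be the length of $V_j$. Let $\rho_j$ be a partition of unity
subordinate to the $D_j$, smooth in the original structure. The function
\[
u_j(s,y)=\int\rho_j(x,y)\,{\bf 1}_{\{s(x,y)\le s\}}\,dx
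\]
is continuous on $\R^2$ by dominated convergence. It is uniformly continuous
because $\rho_j$ has compact support. In the coordinates $(s,y)$, the measure
$\rho_j\mu$ is the distribution $\partial_su_j$.

Let $\kappa_j$ be a narrow nonnegative mollifier, positive at the origin, and
put
\[
\omega_j=\partial_s(u_j*\kappa_j)\,ds\wedge dy,\qquad \omega'=\sum_j\omega_j .
\]
The form $\omega_j$ is smooth on $U'$, nonnegative, compactly supported in
$D_j$, and positive on $\supp\rho_j$. Its integral is $\int\rho_j\,d\mu$. In
particular $\omega'$ is an area form on $U'$.

For a form $f\,ds\wedge dy$, the Hamiltonian field of $y$ is
$f^{-1}\partial_s$. So the time $t'$ in which the field of $H$ for $\omega'$
traverses an orbit segment is the sum, over $j$ and over the passages through
$V_j$, of the increments of $u_j*\kappa_j$. The original duration $t$ is the
same sum for $u_j$. There are at most $2+t/\ell_j$ passages through $V_j$, so
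\[
|t'-t|\le\sum_j2\,(2+t/\ell_j)\,\|u_j*\kappa_j-u_j\|_\infty .
\]
This gives (\ref{time}) if the $\kappa_j$ are narrow enough.

{\it Step 3: return to the original structure and area.}
By (III) there is a diffeomorphism $\Theta:U'\to U$ so close to the identity
that each $\Theta_*\omega_j$ is still compactly supported in $D_j$ and
positive on $\supp\rho_j$, and that $\Theta^{\pm1}$ move each $z$ by less than
$\min(\varepsilon/4,d(z,Z))$. In $\omega=\sum\rho_j\omega$, replace the terms
by $\Theta_*\omega_j$, one family at a time. The intermediate forms are
positive. Consecutive forms differ only inside disjoint discs $D_j$, and have
the same integral on each. By (IV), a product $\Theta'$ of three
diffeomorphisms, each supported in the discs of one family, carries
$\Theta_*\omega'$ to $\omega$. The bounds on the displacements show that
$\Psi=\Theta'\Theta$ extends by the identity on $Z$ to the required
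homeomorphism.\done

By (\ref{time}), $X_G$ is complete on $U$, and its flow extends continuously
by the identity on $Z$. As $\varepsilon\to0$ this flow tends to $\phi$, and
$G$ tends to $H$, locally uniformly. The conclusion of Lemma 3 is carried over
by $\Psi$. In proving (b) we may therefore assume that $H$ is smooth without
critical points on $U$, that $\phi$ is the flow of $X_H$ there, and that the
conclusion of Lemma 3 holds. We must smooth $H$ near $Z$ without stopping the
orbits that pass close to $Z$.

Fix a compact set $K$, a time $\tau$ and $0<\varepsilon<1/2$. Let $K_1$ and
$K_2$ be the closed neighbourhoods of $\phi^{[-\tau,\tau]}(K)$ of radii $1$
and $2$. The set
\[
K_0=\{z\in K:\ \diam\phi^{[-\tau,\tau]}(z)\ge\varepsilon\}
\]
is compact and lies in $U$. Choose a smooth $\chi:M\to[0,1]$, with compact
support in $U$, equal to one near $\phi^{[-\tau,\tau]}(K_0)$. Then choose
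$\rho>0$ so that, for $z\in Z\cap K_2$, the closed ball $B(z,4\rho)$ is an
embedded geodesic disc which misses $\supp\chi$ and on which $H$ varies by
less than $\varepsilon$.

Let $E_\rho$ be the set of values $H(z)$ at those $z\in Z\cap K_2$ that are
joined to $\partial B(z,\rho)$ by a continuum in $B(z,\rho)$ on which $H$ is
constant. Taking Hausdorff limits of such continua shows that $E_\rho$ is
compact. By Lemma 3 it is null.

We claim that a point $z\in Z\cap K_2$ with $H(z)\notin E_\rho$ is surrounded
by a periodic orbit in $B(z,\rho)$. Take $c_-<H(z)<c_+$ outside $E$, and let
$Y$ be the component of $z$ in $B(z,\rho)\cap\{c_-\le H\le c_+\}$. As
$c_\pm\to H(z)$, it decreases to the component of $z$ in
$B(z,\rho)\cap\{H=H(z)\}$. Hence it eventually misses $\partial B(z,\rho)$.
Then $\partial Y$ lies in the levels $c_\pm$ and separates $z$ from
$\partial B(z,\rho)$. One of its components does so too. Since arcs do not
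separate, Lemma 3 shows that this component is a periodic orbit.

Given $\eta>0$, choose an open set $O\supset E_\rho$ and a smooth function $r$
on $\R$ with
\[
r(0)=0,\qquad |r|\le\eta,\qquad 0\le r'\le1,\qquad r'=1\ \text{on }O .
\]
This is possible because $E_\rho$ is compact and null. The function
\begin{equation}
H-(1-\chi)\,r(H)
\label{flat}
\end{equation}
is constant near every rest point whose value lies in $O$. The other points of
$Z\cap K_2$ form a compact set. By the claim, finitely many of the small open
discs bounded by periodic orbits cover it. These discs are nested or have
disjoint closures, and we keep the maximal ones.

Each of them has an inner collar foliated by level circles, on which
(\ref{flat}) is a function of $H$ with derivative $1-r'$. Multiply this
derivative by a cutoff that falls from one to zero as we go inwards, and
extend the resulting function by a constant over the rest of the disc. We
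obtain a function $\tilde H$ which is smooth on $U$, constant near each point
of $Z\cap K_2$, and within $\eta+2\varepsilon$ of $H$. On $U$ it satisfies
\begin{equation}
X_{\tilde H}=v\,X_H+r(H)\,X_\chi,\qquad 0\le v\le1 .
\label{field}
\end{equation}
Multiply $\tilde H$ by a cutoff equal to one near $K_1$ and supported in the
interior of $K_2$. The product is smooth on $M$. Let $z(t)$, $|t|\le\tau$, be
its trajectory from a point $z\in K$.

If $z\in Z$ or $z\in K_0$, then $z(t)=\phi^t(z)$. Otherwise, as long as $z(t)$
stays in $K_1$, it stays in $U$, and we put
\[
\theta(t)=\int_0^tv(z(s))\,ds,\qquad \zeta(t)=\phi^{-\theta(t)}(z(t)).
\]
Then $|\theta|\le\tau$, and (\ref{field}) gives
$\dot\zeta=D\phi^{-\theta}\bigl(r(H)X_\chi\bigr)$. Since $\supp\chi$ is a
compact subset of $U$, we have $|\dot\zeta|\le C\eta$ with $C$ independent of
$\eta$. By uniform continuity, for small $\eta$ the point
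$z(t)=\phi^{\theta(t)}(\zeta(t))$ is within $\varepsilon$ of
$\phi^{\theta(t)}(z)$. Because $z\notin K_0$, it is within $2\varepsilon$ of
$\phi^t(z)$. In particular it never leaves $K_1$.

Letting $K$ exhaust $M$, $\tau\to\infty$ and $\varepsilon\to0$ proves (b), and
with it Proposition 1.\done

On an open surface, \cite{OM,Oh} work with compactly supported Hamiltonians.
If $H$ has compact support, the functions just constructed have a common
compact support, since $r(0)=0$. So Proposition 1 holds in that setting too.

We now return to the map with which we began. Replacing $y$ by $-y$ if
necessary, we may assume that it preserves orientation.

\head{Proposition 2}
{\it Let $F$ be an orientation-preserving homeomorphism of the plane. The flow
{\rm (\ref{flow})} is generated by a continuous function if and only if the
area of $F([x,x+a]\times[y,y'])$ is always independent of $x$, and every curve
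$F(\R\times\{y\})$ has area zero. Up to a constant, the only generator is then
\[
H(F(x,y))=\pm\,\mu\bigl(F([0,1]\times I_y)\bigr),
\]
where $I_y$ is the interval between $0$ and $y$, and the sign is that of $y$.}

\medskip
The first condition says that the flow preserves area. The second then says
that $\nu_F$ has no atoms. Since $Z$ is empty, (S) holds automatically, and
Proposition 1 together with (\ref{flux}) gives both directions.\done

For a general flow of the plane, $H$ can be read off from the orbits. Let
$M=\R^2$, with any smooth area form. For a periodic point $z$, let $T(z)$ be
its least period, $\sigma(z)$ the Euclidean diameter of its orbit, and
$w(z,p)$ the winding number of the orbit about $p$ (zero if $p$ is on the
orbit). For $0<\varepsilon\le1$ put
\[
W_\varepsilon(p)=\int_{\varepsilon<\sigma(z)\le1}\frac{w(z,p)}{T(z)}\,d\mu(z),
\]
the integral being over periodic points. It is finite because, in a compact
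region, orbit segments of diameter greater than $\varepsilon$ have durations
bounded below.

\head{Proposition 3}
{\it An area-preserving flow of the plane is generated by a continuous
function if and only if every orbit has area zero and $W_\varepsilon$
converges locally uniformly as $\varepsilon\to0$. If such a flow has compact
support, it is generated by
\begin{equation}
H(p)=\lim_{\varepsilon\to0}\int_{\sigma(z)>\varepsilon}
\frac{w(z,p)}{T(z)}\,d\mu(z).
\label{wind}
\end{equation}
}

Suppose that $H$ generates the flow. Orbits have area zero by (A). Let a
periodic orbit $\gamma_0$ surround $p$ and lie inside another, $\gamma_1$. Let
$\Gamma$ be the union of the periodic orbits separating $\gamma_0$ from
$\gamma_1$. We show that
\begin{equation}
H(\gamma_0)-H(\gamma_1)=\int_\Gamma\frac{w(z,p)}{T(z)}\,d\mu(z).
\label{nested}
\end{equation}

Take $c\notin E$ different from $H(\gamma_0)$ and $H(\gamma_1)$. Only finitely
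many orbits of $\Gamma$ lie in the level $c$. Otherwise they would accumulate
on a continuum, which meets $U$ by Lemma 3, whereas orbits in $U$ are open in
their level. These orbits cut the region between $\gamma_0$ and $\gamma_1$
into open annuli. The level meets each annulus in a compact set. By Lemma 3 no
component of this set separates the two boundary curves, so the set itself
does not. Hence $H-c$ has the same sign just inside both curves.

By (A), $H>c$ just to the left of an orbit in the level $c$, and $H<c$ just to
its right. So the winding numbers of our finitely many orbits add up to
${\bf 1}_{\{H(\gamma_0)>c\}}-{\bf 1}_{\{H(\gamma_1)>c\}}$. Integrating over
$c$, and using $d\mu=dt\,dH$ on $U$, gives (\ref{nested}).

The orbits around $p$ with $\varepsilon'<\sigma\le\varepsilon$ are nested, and
every periodic orbit separating two of them is again one of them. They lie
within Euclidean distance $\varepsilon$ of $p$. Exhaust this family by pairs
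$\gamma_0,\gamma_1$. By (\ref{nested}),
$|W_{\varepsilon'}(p)-W_\varepsilon(p)|$ is at most the oscillation of $H$
within distance $\varepsilon$ of $p$. This proves locally uniform convergence.

Conversely, assume the two conditions. Let $D$ be a large open round disc. For
$z\in U\cap D$, let the {\it piece} $\gamma(z)$ be the maximal orbit segment
through $z$ in $D$. By Poincar\'e's recurrence theorem, almost every point
with a half-orbit in $D$ is recurrent. A recurrent point of $U$ is periodic,
by the Poincar\'e--Bendixson argument, which needs only flow boxes. So, apart
from a null set which we discard, each piece is a periodic orbit or an arc of
finite duration with ends on $\partial D$. Let $\ell(z)$ be its period or
duration. Invariance of $\mu$ and Fubini's theorem give, for bounded
measurable $f$,
\begin{equation}
\int_{U\cap D}f\,d\mu=
\int_{U\cap D}\frac1{\ell(z)}\Bigl(\int_{\gamma(z)}f\,dt\Bigr)d\mu(z).
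\label{average}
\end{equation}

A piece divides $D$ into a left and a right part. Put $\lambda(z,p)=1$ if $p$
is to the left of $\gamma(z)$, and $\lambda(z,p)=0$ otherwise. For $p,q\in D$
at distance greater than one from $\partial D$, define
\[
\Phi_\varepsilon(p,q)=\int\frac{\lambda(z,p)-\lambda(z,q)}{\ell(z)}\,d\mu(z),
\]
where periodic orbits of diameter at most $\varepsilon$ are omitted. Only
pieces meeting the segment $[q,p]$ contribute. These have diameter greater
than $\varepsilon$, so the integrand is bounded uniformly in $p$ and $q$.
Since the orbits of $p$ and $q$ have area zero, $\Phi_\varepsilon$ is
continuous by dominated convergence.

The numerator is the intersection number of the piece with $[q,p]$, which is
additive when a piece of a larger disc is cut into pieces of $D$. Thus
(\ref{average}), applied in the larger disc, shows that $\Phi_\varepsilon$
does not depend on $D$. Furthermore
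\[
\Phi_\varepsilon(p,q)=\Phi_1(p,q)+W_\varepsilon(p)-W_\varepsilon(q).
\]
Hence $H(p)=\lim\Phi_\varepsilon(p,p_0)$, with $p_0$ fixed, is continuous on
$\R^2$, and $H(p)-H(q)=\lim\Phi_\varepsilon(p,q)$. We verify (\ref{flux}) and
(S) for this function.

No other piece separates two points of one piece, so $H$ is constant on
orbits. In a flow box take $q=F(x,y)$ and $p=F(x,y')$ with $y<y'$. Pieces
cross the arc $F(\{x\}\times[y,y'])$ in one direction only, so
$\lambda(z,p)-\lambda(z,q)$ counts the crossings. For small $\varepsilon$ no
omitted orbit meets this arc. Apply (\ref{average}) to the indicator of
$F([x,x+a]\times[y,y'])$, with $D$ containing this set. The result is
$a\,\nu_F([y,y'])=a\,\Phi_\varepsilon(p,q)$, which gives (\ref{flux}).

Now take a $\tau$-system in a rectangle $\Omega$ lying well inside $D$. Let
$n(z)$ be the number of $j$ for which $\gamma(z)$ separates $C_j$ from $C_j'$.
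The closure of $\gamma(z)$ misses $Z$, so we may draw the tops and bottoms of
the $\Pi_j$ disjoint from it. For each of these $n(z)$ indices, $\gamma(z)$
separates top from bottom in $\Pi_j$. It therefore contains an arc in $\Pi_j$
joining $L_j$ to the right side. These arcs are disjoint, and each lasts
longer than $\tau$. So $n(z)\le\ell(z)/\tau$, and
\[
\sum_j|H(C_j)-H(C_j')|\le\int\frac{n(z)}{\ell(z)}\,d\mu(z)\le\frac{\mu(D)}\tau .
\]
Lemma 2 gives (S), and $H$ generates the flow by Proposition 1. If the support
is compact, take $p_0$ outside a disc containing it. This yields
(\ref{wind}).\done

When the total area is finite, both obstructions can be removed by a small
perturbation.

\head{Proposition 4}
{\it Let $M$ be a sphere, or a plane of finite total area. Every
area-preserving flow on $M$ is a limit, uniformly on compact subsets of
$\R\times M$, of flows of smooth time-independent Hamiltonians.}

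\medskip
Consider the plane first. Near a periodic orbit, the return map of a
transversal is increasing, has a fixed point and preserves $\nu_F$. It is
therefore the identity. So the set $\mathcal P$ of periodic points is open,
and $T$ is continuous on it. Each component of $\mathcal P$ is an annulus with
coordinates $(\theta,y)\in\R/\mathbb Z\times\R$, in which
\[
\phi^t(\theta,y)=(\theta+t/T(y),\,y),\qquad \mu=d\theta\otimes m
\]
for some measure $m$. A nonperiodic orbit has area zero, since otherwise its
area would be infinite.

Cut each annulus into a locally finite family of cells
$[\theta_0,\theta_1]\times[y_0,y_1]$, where $y_0,y_1$ are not atoms of $m$.
Make the diameter of each cell less than $\varepsilon$ and less than its
distance from $M\setminus\mathcal P$. On each $[y_0,y_1]$, replace $m$ by the
uniform measure of the same mass. The new measure is invariant and vanishes on
every orbit.

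Two measures on a square, of equal finite mass, which vanish on points and on
the boundary and are positive on open sets, are related by a homeomorphism
fixing the boundary \cite{OU}. Applied in each cell, this gives a
homeomorphism of $M$, within $\varepsilon$ of the identity, that carries the
new measure to $\mu$. Conjugating by it, we may assume that all orbits have
area zero.

Next multiply the speed on each periodic orbit by $\min(1,T/\delta)$. This
factor, extended by one, is bounded and is continuous on $U$, because
$T\to\infty$ at nonperiodic points of $U$. The result is thus a continuous
area-preserving flow, with all periods at least $\delta$. It tends to $\phi$
as $\delta\to0$, since orbits of short period through a compact set have small
diameter. For this flow the integrand of $W_\varepsilon$ is bounded by
$1/\delta$, so $W_\varepsilon$ converges locally uniformly. Propositions 3 and
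1 now supply the approximations.

A flow on the sphere has a rest point. Remove it and apply the planar case.
The approximating Hamiltonians have compact support, so they extend smoothly
to the sphere. Their flows and the inverse flows converge locally uniformly
off one point, hence uniformly.\done

This work starts from the correspondence (\ref{smooth}) of \cite{SSYY}. Its
extensions to Nambu flows in higher dimensions \cite{Nambu} keep the
assumption of differentiability. The closest earlier results are in the theory
of continuous Hamiltonians founded by Oh and M\"uller \cite{OM}. There it is
known that generators are unique \cite{V,BS}, that a generated isotopy is a
one-parameter group exactly when its normalized generator is independent of
time, and that this generator is then conserved \cite{Oh}. Invariance under
conjugation \cite{OM,HLS}, with the smoothing of area-preserving
homeomorphisms \cite{OS}, essentially gives the case of Proposition 2 in which
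$F$ preserves area.

These results do not decide whether a given flow has a generator. Oh
\cite{Oh} asked for a precise interpretation of (\ref{gen}) as a weak form of
Hamilton's equations. Condition (c) gives one for time-independent
Hamiltonians on surfaces. To our knowledge this characterization, the
equivalence of (a) and (b), and Propositions 3 and 4 are new. We do not treat
time-dependent generators or higher dimensions.

Several ideas in the proofs have earlier sources. Alberti, Bianchini and Crippa
\cite{ABC} analysed Lipschitz Hamiltonians level by level, and characterized
uniqueness for the continuity equation by a weak Sard property, which differs
from (S). The use of Moser's theorem in small discs follows \cite{OS}, and
flattening a function near its critical values is a standard device. Integrals
of winding numbers express the Calabi invariant \cite{GG} and the actions of
fixed points of homeomorphisms \cite{Wang}, and (\ref{wind}) is of this type.
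Gutierrez \cite{Gut} and Yokoyama \cite{Yok} study smooth and Hamiltonian
models of surface flows up to topological equivalence, which preserves neither
time nor area.

We end with examples. Condition (S) cannot be omitted: if $H$ is the Cantor
function of $P$ and $\phi^t$ is the identity, then (A) is vacuous and (S)
fails.

Nor can (S) be replaced by the usual Sard property, that $H(Z)$ be null. Index
round discs $D_\alpha$ by nonempty binary words
$\alpha=\alpha_1\cdots\alpha_n$. Let discs with words of equal length be
disjoint, and let $D_{\alpha0}$ and $D_{\alpha1}$ lie in the concentric half
of $D_\alpha$. Let $b_\alpha$ be a smooth radial bump supported in $D_\alpha$,
with values in $[0,1]$ and equal to one on that half. The partial sums of
$H=\sum_\alpha2^{-n}\alpha_nb_\alpha$ converge together with their flows, so
$H$ generates a flow. Yet $H(Z)=[0,1]$.

The two obstructions in Proposition 3 occur separately. Rotate the circle of
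radius $R$ with angular velocity $R^{-2}$. All orbits have area zero, but
$W_\varepsilon(0)$ diverges. This is the familiar infinite twist
\cite{OM,BS}. On the other hand, applying \cite{OU} to a row of squares along
the $x$-axis gives a homeomorphism $F$ of the plane that pulls area back to
$dx\otimes(dy+\delta_0)$, where $\delta_0$ is a unit atom. Its flow
(\ref{flow}) preserves area and has neither rest points nor periodic orbits,
yet it has no continuous Hamiltonian.

Finally, for any continuous function $f$, the map of H\'enon type
\[
(Q,P)=(f(x)-y,\;x)
\]
preserves area and orientation, and Proposition 2 gives
\[
H(Q,P)=f(P)-Q .
\]
The choice $f(x)=x^2+c$ is the example of \cite{SSYY}. If $f$ is nowhere
differentiable, the flow is still Hamiltonian, although no orbit has a
velocity at any instant.

\end{document}
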